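\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\EK}{E_{K_\sigma}}
\newcommand{\Net}{\mathrm{Net}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\dil}{\operatorname{dil}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}{\operatorname{avg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Classifying separated nets up to bi-Lipschitz equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
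\maketitle

\begin{abstract}
Burago--Kleiner and McMullen discovered that two separated nets in $\RR^d$, $d\ge 2$, need not be bi-Lipschitz equivalent. We determine the exact Borel complexity of the resulting classification problem: bi-Lipschitz equivalence of nets is a complete $K_\sigma$ equivalence relation. In particular, nets cannot be classified by real numbers, by countable structures, or by orbits of any Polish group action. Moreover, the full complexity is attained in the hull of a single regular Toeplitz subset of $\ZZ^d$, whose members all have the same finite patches with the same frequencies. The main analytic ingredient is a construction of arbitrarily long chains of almost constant densities, along which the bi-Lipschitz distance grows at a rate controlled from above and below in terms of $d$ alone.
\end{abstract}

\section{Introduction}

A subset of $\RR^d$ is a \emph{separated net}, or a \emph{Delone set}, if the distances between its points are bounded away from zero and it meets every ball of some fixed radius. We call such sets simply \emph{nets}. They appear as discrete models of Euclidean space in coarse geometry, as sets of return times in ergodic theory, and as positions of atoms in the theory of quasicrystals.

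Two nets $Y$ and $Z$ are \emph{bi-Lipschitz equivalent}, written $Y\sim Z$, if there is a bi-Lipschitz bijection $Y\to Z$. All nets in $\RR$ are equivalent, and Furstenberg and Gromov asked whether this remains true in higher dimensions (see \cite{Gro,BK02} and the survey \cite{SS}). The negative answer, found by Burago--Kleiner \cite{BK} and McMullen \cite{McM}, turned their question into the following.

\begin{prob}\label{prob}
Classify nets in $\RR^d$, $d\ge 2$, up to bi-Lipschitz equivalence.
\end{prob}

Most of the subsequent work concerns the class of $\ZZ^d$. This class contains all nets of sufficiently small discrepancy, all linearly repetitive nets, and nets arising from primitive substitutions \cite{BK02,ACG,Sol}. On the other hand, Cortez and Navas \cite{CN} constructed repetitive nets outside it, and Haynes \cite{Hay} recently found a cut-and-project set outside it. For the problem as a whole, the main known result is the theorem of Magazinov \cite{Mag} that there are continuum many classes. This leaves open whether a classification exists: complex matrices also form continuum many similarity classes, and yet they are classified by the Jordan form.

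We settle Problem \ref{prob} in the sense of Borel complexity theory, the standard framework for deciding which kinds of complete invariants a classification problem admits. Informally, we prove the following.

\begin{itemize}
\item {\bf Arbitrary nets.} For every $d\ge 2$, classifying nets in $\RR^d$ is exactly as hard as classifying real sequences up to bounded difference. Consequently, no Borel assignment of numbers, countable groups, or dynamical systems can serve as a complete invariant.
\item {\bf Quasicrystals.} The problem does not become easier under strong assumptions of order. It has the same complexity for the nets in a single minimal, uniquely ergodic subshift with pure point spectrum.
\end{itemize}

Precise statements and an outline of the proof are given in the next section.

\section{Background and main results}

Throughout the paper, $d\ge 2$ is fixed and $\NN=\{1,2,\ldots\}$. We write $e_1,\ldots,e_d$ for the standard basis of $\RR^d$, $B(x,R)$ for an open ball, and $U^{+R}$ for the closed $R$-neighborhood of a set $U$. All diffeomorphisms are $C^\infty$ and preserve orientation. A diffeomorphism is \emph{supported} in a bounded open set if it is the identity outside a compact subset of that set.

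\paragraph{2.1. Comparing classification problems.}
Let $E$ and $E'$ be equivalence relations on standard Borel spaces $X$ and $X'$. A \emph{Borel reduction} of $E$ to $E'$ is a Borel map $f\colon X\to X'$ such that $xEy$ if and only if $f(x)E'f(y)$. It provides complete invariants for $E$ in the form of $E'$-classes. Two relations are \emph{Borel bi-reducible} if there are reductions in both directions. We refer to \cite{Gao} for the general theory.

A set is $K_\sigma$ if it is a countable union of compact sets. Let $\Pi=\prod_{n\in\NN}\{1,\ldots,n\}$, and define an equivalence relation on $\Pi$ by
$$
r\,\EK\, s\quad\Longleftrightarrow\quad \sup_n|r(n)-s(n)|<\infty .
$$

\begin{thm}[Rosendal \cite{Ros}, Kechris--Louveau \cite{KL}]\label{Thm:RKL}
Every $K_\sigma$ equivalence relation on a Polish space admits a Borel reduction to $\EK$. There is no Borel reduction of $\EK$ to the orbit equivalence relation of a Borel action of a Polish group.
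\end{thm}

Relations bi-reducible with $\EK$ are called \emph{$K_\sigma$ complete}. Examples include equality of real sequences modulo $\ell^\infty$, Lipschitz isomorphism of compact metric spaces \cite{Ros}, and quasi-isometry of connected $4$-regular graphs \cite{Tho}.

\paragraph{2.2. The space of nets.}
Closed subsets of $\RR^d$ form a compact metrizable space $\mathcal F(\RR^d)$ in the Chabauty--Fell topology. Let $\Net(\RR^d)\subseteq\mathcal F(\RR^d)$ be the set of all nets. The following simple fact puts Problem \ref{prob} in the setting above.

\begin{prop}\label{Prop:Ks}
The set $\Net(\RR^d)$ and the relation $\sim$ on it are $K_\sigma$.
\end{prop}

Our main result says that this upper bound is sharp.

\begin{thm}\label{Thm:main}
For every $d\ge 2$, bi-Lipschitz equivalence on $\Net(\RR^d)$ is Borel bi-reducible with $\EK$.
\end{thm}

\begin{cor}\label{Cor:main}
For $d\ge2$, bi-Lipschitz equivalence of nets in $\RR^d$ is not Borel reducible to any orbit equivalence relation of a Polish group action. In particular, it cannot be reduced to equality of real numbers, to isomorphism of countable structures, or to conjugacy of measure preserving or Cantor $\ZZ^d$-actions.
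\end{cor}

\paragraph{2.3. Locally indistinguishable nets.}
The \emph{hull} of a net $Y\subseteq\ZZ^d$, denoted by $\Hull(Y)$, is the closure of the set of its integer translates. We call a set or a function \emph{periodic} if it is invariant under a finite index subgroup of $\ZZ^d$.

\begin{defn}
A set $Y\subseteq\ZZ^d$ is \emph{regular Toeplitz} if $\ZZ^d$ is an increasing union of periodic sets $P_n$, whose densities tend to $1$, such that every $Y\cap P_n$ is periodic.
\end{defn}

The action of $\ZZ^d$ on the hull of a regular Toeplitz set is minimal, uniquely ergodic, and has pure point spectrum (see \cite{Cor}). Thus all members of the hull are repetitive and have the same finite patches, occurring with the same uniform frequencies. We deduce Theorem \ref{Thm:main} from the following stronger statement.

\begin{thm}\label{Thm:hull}
For every $d\ge2$, there is a regular Toeplitz net $Y\subseteq\ZZ^d$ such that the restriction of $\sim$ to $\Hull(Y)$ is Borel bi-reducible with $\EK$.
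\end{thm}

\paragraph{2.4. Chains of densities.}
As in \cite{BK,McM}, we study nets through their continuous counterparts. A \emph{density} is a measurable function on $\RR^d$ lying between two positive constants; we identify it with the corresponding measure. The pull-back of a function $\tau$ under a bi-Lipschitz homeomorphism $F$ of $\RR^d$ is
$$
F^*\tau=(\tau\circ F)\,|\det DF|.
$$
The \emph{dilatation} of an invertible matrix is $\dil A=\|A\|\,\|A^{-1}\|$. For a diffeomorphism $F$, we let $\dil F=\sup_x\dil DF(x)$.

\begin{thm}\label{Thm:chain}
There is a constant $K=K(d)\ge1$ with the following property. For any $n\in\NN$ and $\e\in(0,1/2]$, there are smooth functions $u_0,\ldots,u_n\colon\RR^d\to[1-\e,1+\e]$ with $u_0=1$, and diffeomorphisms $\Phi_1,\ldots,\Phi_n$ supported in $\{1/2<|x|<1\}$, such that:
\begin{enumerate}
\item[(a)] $\Phi_j^*u_{j-1}=u_j$ and $\dil\Phi_j\le K$ for all $j$;
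\item[(b)] if $f$ is an $L$-bi-Lipschitz homeomorphism of $\RR^d$ and $f^*u_j=u_k$ almost everywhere on $B(0,1)$, then $k-j\le KL^{2d}$.
\end{enumerate}
\end{thm}

We call such a collection a \emph{chain} of length $n$ and amplitude $\e$. Note that $u_j-1$ vanishes outside the annulus and has integral zero. The results of \cite{BK,McM} give densities that are arbitrarily far from a constant in the bi-Lipschitz sense. The point of Theorem \ref{Thm:chain} is that the distance between any two terms is controlled from both sides, independently of $n$ and $\e$.

Given $r\in\Pi$, we will place the $r(n)$th term of a chain of length $n$ near the origin, at a scale growing rapidly with $n$. Condition (a) allows us to change all coordinates of $r$ by $1$ at a bounded cost, while (b) detects unbounded changes. To stay in one minimal hull, however, every term of every chain must recur throughout the space. A map changing a large pattern then disturbs the smaller patterns at all lower scales, and they have to be restored without accumulating distortion. We achieve this by making the $(j-1)$st term of each chain much more frequent than the $j$th, so that a very gentle deformation brings every copy of the latter to a suitable partner.

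\paragraph{2.5. Structure of the paper.}
Section \ref{Sec:ND} contains the proof of Proposition \ref{Prop:Ks} and the tools for passing from densities to nets. Theorem \ref{Thm:chain} is proved in Section \ref{Sec:CD}. In Section \ref{Sec:MM}, we show how to restore the patterns at one scale. The remaining results are proved in Section \ref{Sec:PM}.

\section{Nets and densities}\label{Sec:ND}

\paragraph{3.1. The upper bound.}
We begin with a compactness argument that will be used again in Section \ref{Sec:CD}.

\begin{proof}[Proof of Proposition \ref{Prop:Ks}]
The set $\mathcal N_k$ of all $1/k$-separated sets $Y$ with $Y^{+k}=\RR^d$ is compact, and $\Net(\RR^d)=\bigcup_k\mathcal N_k$. Let $\mathcal R_k$ consist of the pairs $(Y,Z)\in\mathcal N_k^2$ admitting a $k$-bi-Lipschitz bijection $g\colon Y\to Z$ such that $|y|,|g(y)|\le k$ for some $y\in Y$. The relation $\sim$ is the union of the sets $\mathcal R_k$.

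Suppose that $(Y_i,Z_i)\in\mathcal R_k$ converge to $(Y,Z)$. Along a subsequence, the graphs of the corresponding maps $g_i$ converge in $\mathcal F(\RR^{2d})$, and the limit is the graph of a $k$-bi-Lipschitz map $g$. The maps $g_i^{\pm1}$ are uniformly bounded on bounded sets, so $g$ has domain $Y$ and range $Z$. The normalization passes to the limit as well. Hence $\mathcal R_k$ is compact.
\end{proof}

\paragraph{3.2. Bounded transport.}
For locally finite measures $\mu,\nu$ on $\RR^d$, we write $\mu\approx_R\nu$ if
$$
\mu(U)\le\nu(U^{+R})\quad\text{and}\quad\nu(U)\le\mu(U^{+R})
$$
for all compact sets $U$. We write $\mu\approx\nu$ if this holds for some $R$. Clearly, $\mu\approx_R\nu\approx_{R'}\nu'$ implies $\mu\approx_{R+R'}\nu'$, and $\approx$ is preserved by bi-Lipschitz homeomorphisms. The counting measure of a net $Y$ is denoted by $\#_Y$.

For a bounded measurable function $h$, let $\|h\|_*\in[0,\infty]$ be the least constant such that
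$$
\Big|\int h\varphi\Big|\le\|h\|_*\int|\nabla\varphi|
$$
for all compactly supported Lipschitz functions $\varphi$. The next lemma is a version of the criteria of Laczkovich \cite{Lac} and Sodin--Tsirelson \cite{ST}.

\begin{lem}\label{Lem:tr}
\begin{enumerate}
\item[(a)] If $Y$, $Z$ are nets and $\#_Y\approx\#_Z$, then $Y\sim Z$.
\item[(b)] Let $a,R>0$. If $\sigma,\tau\ge a$ are densities and $\|\sigma-\tau\|_*\le aR$, then $\sigma\approx_R\tau$.
\item[(c)] Suppose that $h$ vanishes outside a union of disjoint balls or cubes of diameter at most $R$ and has integral zero over each of them. Then $\|h\|_*\le C R\|h\|_\infty$, where $C=C(d)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Hall's theorem for locally finite graphs and the Schr\"oder--Bernstein argument give a bijection $Y\to Z$ moving points a bounded distance. It is bi-Lipschitz because both sets are separated.

(b) Given a non-empty compact set $U$, let $\varphi=\max\{0,1-\dist(\cdot,U)/R\}$ and $W=U^{+R}\setminus U$. Then $\int|\nabla\varphi|\le\mathrm{vol}(W)/R$, and hence
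$$
\sigma(U)-\tau(U^{+R})=\int\varphi(\sigma-\tau)-\int_W\big(\varphi\sigma+(1-\varphi)\tau\big)\le a\,\mathrm{vol}(W)-a\,\mathrm{vol}(W)=0 .
$$
The other inequality is symmetric.

(c) On each ball or cube, subtract from $\varphi$ its mean value and apply the $L^1$ Poincar\'e inequality.
\end{proof}

\paragraph{3.3. Toeplitz rounding.}
For $y\colon\ZZ^d\to\RR$, let $\tilde y$ be the function equal to $y(z)$ on $z+[0,1)^d$. With every $y\in\{1,2,3\}^{\ZZ^d}$, we associate the net
$$
Y(y)=\{3z+ie_1\mid z\in\ZZ^d,\ i\in\ZZ,\ 0\le i<y(z)\}\subseteq\ZZ^d .
$$
The rescaled net $\frac13Y(y)$ has exactly $y(z)$ points in $z+[0,1)^d$. Therefore,
\begin{equation}\label{Eq:Yy}
\#_{\frac13Y(y)}\approx_d\tilde y .
\end{equation}

\begin{lem}\label{Lem:round}
Let $f_1,f_2,\ldots$ be continuous periodic functions on $\RR^d$ with mean zero such that $\|f_n\|_\infty\le2^{-n(d+2)}$. Then there is $y\in\{1,2,3\}^{\ZZ^d}$ such that $Y(y)$ is regular Toeplitz and $\|\tilde y-2-\sum_nf_n\|_*<\infty$.
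\end{lem}

\begin{proof}
Consider the following cosets of $2^n\ZZ^d$:
$$
\Gamma_n=\{z\mid 3z_i+1\equiv2^{n-1}\!\!\pmod{2^n}\ \ \forall\, i\},\qquad
\Delta_n=\{z\mid 3z_i+1\equiv0\!\!\pmod{2^n}\ \ \forall\, i\}.
$$
The sets $\Delta_n$ decrease to $\emptyset$, and $\Gamma_k\subseteq\Delta_n$ for $k>n$. Looking at the second coordinate, we see that a line parallel to $e_1$ meets at most one of the sets $\Gamma_n$.

For $z\in\Gamma_n$, let $m_n(z)$ be the integral of $f_n$ over $z+[0,2^n)^d$, and let $m_n=0$ outside $\Gamma_n$. Then $m_n$ is periodic, has mean zero, and $|m_n|\le4^{-n}$. By Lemma \ref{Lem:tr}(c), we have $\|f_n-\tilde m_n\|_*=O(2^{-n})$. Replace $m_n$ with a nearby rational-valued function that has the same periods and mean and vanishes outside $\Gamma_n$. By Lemma \ref{Lem:tr}(c) applied to period cubes, we can do this so that the last estimate persists and $|m_n|\le1/2$.

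Define $s_n\colon\ZZ^d\to\RR$ by $s_n(z)=0$ for $z_1=0$ and $s_n(z+e_1)-s_n(z)=m_n(z)$. Let
$$
y_n(z)=\lfloor s_n(z+e_1)\rfloor-\lfloor s_n(z)\rfloor\in\{-1,0,1\}.
$$
This function vanishes outside $\Gamma_n$, and it is periodic because $m_n$ is periodic and rational. Thus $y=2+\sum_ny_n$ takes values in $\{1,2,3\}$ and agrees with a periodic function outside each $\Delta_n$. It follows that $Y(y)$ is regular Toeplitz.

Let $\theta$ be the sum of the fractional parts of all $s_n$. At most one summand is non-zero at any point, so $0\le\theta<1$. Since $\sum_n(m_n-y_n)=\theta(\cdot+e_1)-\theta$, we obtain
$$
\Big|\int\varphi\sum_n(\tilde m_n-\tilde y_n)\Big|=\Big|\int\tilde\theta(x)\big(\varphi(x-e_1)-\varphi(x)\big)\,dx\Big|\le\int|\nabla\varphi| .
$$
Together with $\sum_n\|f_n-\tilde m_n\|_*<\infty$, this proves the lemma.
\end{proof}

\section{Constructing chains of densities}\label{Sec:CD}

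We use nested thin boxes, an idea of Burago and Kleiner \cite{BK} (see \cite{DKK} for a higher dimensional treatment). Their argument follows a single increasingly stretched segment. We instead average over all segments, which shows that a layer of amplitude $c$ raises the mean square stretch by a multiple of $c^2$. This matches our upper bound: the derivative of the map we construct performs a random walk with steps of size $c$, and so typically stays bounded for $c^{-2}$ layers.

Fix $n$ and $\e$. The construction depends on a large integer $m$ and a much larger even integer $N$. We put $c=1/m$.

\paragraph{4.1. A tree of segments.}
Let $Q=[0,N]\times[-2,2]^{d-1}$. For a segment $S=[x,x+\ell e_1]$, let
$$
\alpha_S(y)=x+\ell y/N\qquad\text{and}\qquad Q_S=\alpha_S(Q).
$$
Thus $\alpha_S$ takes the axis $[0,Ne_1]$ of $Q$ to $S$, and the box $Q_S$ has diameter at most $d\ell$.

A \emph{test segment} is a segment $[x,x+N^{-2}e_1]$ with $x\in N^{-2}\ZZ^d$ that is contained in
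$$
[a+1/N,\,a+1-1/N]\times[0,1)^{d-1}
$$
for some integer $2\le a\le N-3$. Its \emph{sign} is $(-1)^a$. The \emph{children} of $S$ are the images of the test segments under $\alpha_S$; a child $S'$ inherits a sign, denoted by $\xi(S')$. Exactly half of the children have each sign. Their boxes lie in $Q_S$ and have disjoint interiors.

Let $\mathcal S_0$ consist of one segment whose box lies in $\{1/2<|x|<1\}$, and let $\mathcal S_{i+1}$ be the set of children of the segments in $\mathcal S_i$. All segments in $\mathcal S_i$ have the same length $\ell_i$, and $\ell_{i+1}=\ell_i/N^3$.

We divide the generations into \emph{blocks} $jm^2\le i<(j+1)m^2$, where $0\le j<n$. Suppose that $i$ lies in the block beginning with $i_0=jm^2$. Let $S\in\mathcal S_i$, and let $S_l\in\mathcal S_l$ be its ancestors, with $S_i=S$. We say that $S$ is \emph{active} if
$$
|\xi(S_{i_0+1})+\cdots+\xi(S_l)|<2m\qquad\text{for all } i_0<l\le i .
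$$
In particular, all segments in $\mathcal S_{i_0}$ are active, and so are the ancestors of an active segment within its block. The signs along a uniformly random branch are independent and unbiased. By Kolmogorov's maximal inequality,
\begin{equation}\label{Eq:active}
\text{at least $3/4$ of the segments in $\mathcal S_i$ are active.}
\end{equation}

\paragraph{4.2. The densities and the upper bound.}
By smoothing a triangle wave, choose a $2$-periodic function $\omega\colon\RR\to[-1,1]$ such that $|\omega'|\le1$, $|\omega''|=O(N)$, and $\omega'=(-1)^a$ on $[a+1/N,a+1-1/N]$ for all $a\in\ZZ$. Choose also a smooth function $\zeta$ with compact support in the interior of $Q$, equal to $1$ on $[2,N-2]\times[-3/2,3/2]^{d-1}$, whose $C^2$ norm is bounded in terms of $d$. For $t\in\{1-c,1,1+c\}$, let
$$
\psi_t(x)=x+\zeta(x)\big(c\,\omega(x_1)e_1+(t^{-1}-1)x_2e_2\big).
$$
We have $\|D\psi_t-I\|\le Cc$ and $|D^2\psi_t|\le CN$, where $C=C(d)$. We take $m$ so large that $Cc\le1/2$. Then $\psi_t$ is a diffeomorphism supported in the interior of $Q$. On the box of a test segment of sign $\xi$, it is affine with derivative
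\begin{equation}\label{Eq:Dpsi}
\diag(1+c\xi,\ t^{-1},\ 1,\ldots,1).
\end{equation}

We define smooth densities $w_i$ by induction, so that $w_i$ is constant on $Q_S$ for every $S\in\mathcal S_i$, with value $t(S)\in\{1-c,1,1+c\}$. Let $w_0=1$. Given $w_i$, let $\Psi_i$ be equal to $\alpha_S\circ\psi_{t(S)}\circ\alpha_S^{-1}$ on $Q_S$ for every active $S\in\mathcal S_i$, and to the identity elsewhere. Put $w_{i+1}=\Psi_i^*w_i$. For an active $S$, we have
\begin{equation}\label{Eq:wi}
w_{i+1}\circ\alpha_S=t(S)\det D\psi_{t(S)}\quad\text{on }Q,
\end{equation}
while $w_{i+1}=w_i$ outside the active boxes. By (\ref{Eq:Dpsi}), $w_{i+1}$ equals $1+c\xi(S')$ on the box of every child $S'$ of an active segment, so the induction continues. Formula (\ref{Eq:wi}) also gives
\begin{equation}\label{Eq:wbounds}
|w_i-1|\le C'c\qquad\text{and}\qquad|\nabla w_i|\le\frac{C'}{N\ell_i}
\end{equation}
for all $i$, where $C'=C'(d)$. Indeed, on the boxes where $w_{i+1}$ differs from $w_i$, its gradient is at most $C'N^2/\ell_i=C'/(N\ell_{i+1})$. We now fix $m\ge2$ so that, in addition, $C'c\le\e$, and let
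$$
u_j=w_{jm^2},\qquad\Phi_{j+1}=\Psi_{jm^2}\circ\Psi_{jm^2+1}\circ\cdots\circ\Psi_{(j+1)m^2-1}.
$$

\begin{proof}[Proof of Theorem \ref{Thm:chain}(a)]
The equality $\Phi_{j+1}^*u_j=u_{j+1}$ holds by construction. Let $x\in\RR^d$ and $i_0=jm^2$. If $x$ is not interior to any active box of this block, then $D\Phi_{j+1}(x)=I$. Otherwise, let $S\in\mathcal S_i$ be the active segment of the latest generation in the block whose box has $x$ in its interior. The maps $\Psi_l$ of this block with $l>i$ are the identity near $x$.

Let $S_l$ be the ancestors of $S$, and let $t_l=t(S_l)$. Thus $t_l=1+c\xi(S_l)$ for $i_0<l\le i$. The map $\Psi_l$ preserves $Q_{S_l}$, and for $i_0\le l<i$ its derivative on $Q_{S_{l+1}}$ is $\diag(t_{l+1},t_l^{-1},1,\ldots,1)$. Hence
$$
D\Phi_{j+1}(x)=\diag\Big(X,\ \frac{t_i}{t_{i_0}X},\ 1,\ldots,1\Big)\,D\Psi_i(x),\qquad\text{where } X=t_{i_0+1}\cdots t_i .
$$
Since $S$ is active, $|\log X|\le c\,\big|\sum_{l=i_0+1}^i\xi(S_l)\big|+m^2c^2\le3$. As $\|D\Psi_i-I\|\le1/2$, the dilatation of $\Phi_{j+1}$ is bounded by an absolute constant.
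\end{proof}

\paragraph{4.3. The lower bound.}
We need a quantitative form of the weak continuity of Jacobians. If $f,g\colon\Omega\to\RR^d$ are $L$-Lipschitz maps on a cube and $\varphi$ is a smooth function with compact support in its interior, then
\begin{equation}\label{Eq:null}
\Big|\int_\Omega\varphi\,(\det Df-\det Dg)\Big|\le dL^{d-1}\|\nabla\varphi\|_\infty\|f-g\|_{L^1(\Omega)} .
\end{equation}
For smooth maps, write the difference of the Jacobians as $\sum_i dg_1\wedge\cdots\wedge d(f_i-g_i)\wedge\cdots\wedge df_d$ and integrate each term by parts. The general case follows by mollification.

\begin{proof}[Proof of Theorem \ref{Thm:chain}(b)]
We can assume that $j<k$ and $L\le n$, since otherwise there is nothing to prove. Below, the constants in $O(\cdot)$ depend only on $d$ and $n$. For $S=[x,x+\ell e_1]$, let
$$
v_S=\big(f(x+\ell e_1)-f(x)\big)/\ell\qquad\text{and}\qquad f_S=(N/\ell)\,f\circ\alpha_S .
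$$
Then $|v_S|\le L$, and $f_S$ is $L$-bi-Lipschitz. We write $\avg$ for the average over the children $S'$ of $S$, which we identify with test segments via $\alpha_S$.

Consider a line containing a test segment. The increment of $f_S$ along its intersection with $Q$ is $Nv_S+O(1)$, and the test segments cover all but a fraction $O(1/N)$ of this intersection. Therefore $\avg v_{S'}=v_S+O(1/N)$, and so
\begin{equation}\label{Eq:pyth}
\avg|v_{S'}|^2=|v_S|^2+\avg|v_{S'}-v_S|^2+O(1/N).
\end{equation}

\medskip
\noindent{\bf Claim.} \emph{There is $\gamma=\gamma(d)>0$ such that, for every active $S\in\mathcal S_i$ with $jm^2\le i<km^2$,}
$$
\avg|v_{S'}-v_S|\ge\gamma L^{1-d}c-O(1/N).
$$

Let $\Omega_a=[a,a+1]\times[0,1]^{d-1}$, where $2\le a\le N-3$. The boxes of the test segments occupy volume $O(N^{1-d})$ in $\Omega_a$, and outside them $u_k\circ\alpha_S=w_{i+1}\circ\alpha_S$. By (\ref{Eq:wi}), we have $u_k\circ\alpha_S=1+(-1)^ac$ on $\Omega_a$ outside a set of volume $O(1/N)$. Next, (\ref{Eq:wbounds}) and the inequality $i\ge jm^2$ show that the oscillation of $u_j$ on $f(Q_S)$ is $O(1/N)$. The Jacobian of a bi-Lipschitz homeomorphism has constant sign almost everywhere. Since $f^*u_j=u_k$, there is a number $\kappa$, independent of $a$, such that $|\kappa|\ge1/2$ and
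$$
\big\|\det Df_S-\kappa(1+(-1)^ac)\big\|_{L^1(\Omega_a)}=O(1/N).
$$

Let $a$ be even, and let $g(x)=f_S(x+e_1)-v_S$. We apply (\ref{Eq:null}) to $f_S$ and $g$ on $\Omega_a$, using a translate of a fixed bump function of integral $1$. The left side equals $2|\kappa|c+O(1/N)$. Hence
\begin{equation}\label{Eq:L1}
\|f_S-g\|_{L^1(\Omega_a)}\ge2\gamma L^{1-d}c-O(1/N)
\end{equation}
for some $\gamma=\gamma(d)>0$.

On the other hand, let $x$ be an interior point of $\Omega_a$, and let $\bar x$ be obtained by rounding its coordinates down to $N^{-2}\ZZ$. Test segments cover $[\bar x,\bar x+e_1]$ up to length $O(1/N)$. Thus
$$
|g(x)-f_S(x)|\le N^{-2}\sum|v_{S'}-v_S|+O(1/N),
$$
where the sum is over the test segments in $\Omega_a\cup\Omega_{a+1}$ lying on the line through $\bar x$. There are at most $2N^{2d}$ test segments in $\Omega_a\cup\Omega_{a+1}$. Integrating over $x$, we see that $\|f_S-g\|_{L^1(\Omega_a)}$ is at most twice the average of $|v_{S'}-v_S|$ over these segments, plus $O(1/N)$. Comparing with (\ref{Eq:L1}) and averaging over $a=2,4,\ldots,N-4$ proves the claim.

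\medskip
Let $E_i\in[0,L^2]$ be the average of $|v_S|^2$ over $S\in\mathcal S_i$. By (\ref{Eq:pyth}), the claim, the Cauchy--Schwarz inequality, and (\ref{Eq:active}),
$$
E_{i+1}-E_i\ge\tfrac34\gamma^2L^{2-2d}c^2-O(1/N)\qquad\text{for } jm^2\le i<km^2 .
$$
Since $L\le n$, we can choose $N$, depending only on $d$, $n$, and $m$, so that the right side is at least $\frac12\gamma^2L^{2-2d}c^2$. Summing over the $(k-j)m^2$ values of $i$ gives $k-j\le2\gamma^{-2}L^{2d}$.
\end{proof}

From now on, $K$ is the constant from Theorem \ref{Thm:chain}.

\paragraph{4.4. A discrete version.}
The rescaling argument of \cite{BK,McM} transfers the lower bound to nets.

\begin{lem}\label{Lem:discr}
For every chain $u_0,\ldots,u_n$, there is $\theta>0$ with the following property. Let $\sigma$ and $\tau$ be densities equal on $B(0,4n)$ to $u_k$ and $u_j$, respectively. Let $Y$, $Z$ be nets such that $a\#_Y\approx_\theta\sigma$ and $a\#_Z\approx_\theta\tau$ for some $a>0$. Suppose that $L\in\{1,\ldots,n\}$ and $g\colon Y\to Z$ is an $L$-bi-Lipschitz bijection with $|y|,|g(y)|\le1$ for some $y\in Y$. Then $k-j\le KL^{2d}$.
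\end{lem}

\begin{proof}
Otherwise, there are counterexamples $g_i\colon Y_i\to Z_i$ with constants $a_i$ and $\theta_i\to0$, and with the same $j$, $k$, $L$. The nets $Y_i$ and $Z_i$ are $2\theta_i$-dense in $\RR^d$. Along a subsequence, the graphs of the $g_i$ converge to the graph of an $L$-bi-Lipschitz homeomorphism $f$ of $\RR^d$. The normalization gives $f(B(0,1))\subseteq B(0,3n)$.

Let $U\subset B(0,1)$ be compact, and let $0<t<1/2$. For large $i$, we have
$$
\int_Uu_k\le a_i\#_{Y_i}(U^{+\theta_i})\le a_i\#_{Z_i}\big(f(U)^{+t}\big)\le\int_{f(U)^{+2t}}u_j .
$$
Letting $t\to0$, we get $\int_Uu_k\le\int_{f(U)}u_j$. The same argument for the inverse maps gives the opposite inequality. Thus $f^*u_j=u_k$ almost everywhere on $B(0,1)$, contrary to Theorem \ref{Thm:chain}(b).
\end{proof}

\section{Modifying bi-Lipschitz maps}\label{Sec:MM}

In this section, we show that a slowly varying map between slowly varying densities can be adjusted to respect small patterns inserted on both sides. It is essential that the dilatation increases by an arbitrarily small amount.

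\begin{defn}
Let $K\le H\le2K$ and $0<\delta\le1/4$. An \emph{$(H,\delta)$-matching} is a triple $(\sigma,F,\tau)$, where $\sigma,\tau\colon\RR^d\to[1/2,2]$ are smooth and $F$ is a diffeomorphism of $\RR^d$, such that:
\begin{enumerate}
\item[({\bf M}$_1$)] $F(0)=0$ and $\dil F\le H$;
\item[({\bf M}$_2$)] $|\nabla\sigma|$, $|\nabla\tau|$, and $|D^2F|$ are at most $\delta$ everywhere;
\item[({\bf M}$_3$)] the \emph{error} $h=F^*\tau-\sigma$ satisfies $\|h\|_\infty\le\delta$ and $\|h\|_*\le\delta$.
\end{enumerate}
\end{defn}

These conditions imply $1/8\le\det DF\le8$. Hence $F$ is $L_0$-bi-Lipschitz, where $L_0=16K$.

\paragraph{5.1. Volume preserving moves.}
We first record two standard constructions.

\begin{lem}\label{Lem:move}
Let $v(x)=Xx+b$ be an affine vector field with $\operatorname{tr}X=0$, and suppose that $|v|=\|X\|+|b|$ is sufficiently small. Then there is a volume preserving diffeomorphism $G_v$ supported in $B(0,1)$ that agrees with the time-one map of $v$ on $B(0,1/2)$ and satisfies $\|G_v-\mathrm{id}\|_{C^2}\le C|v|$, where $C=C(d)$. Moreover, $G_0=\mathrm{id}$.
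\end{lem}

\begin{proof}
The form $\iota_v\mathrm{vol}$ is closed, so it equals $d\beta$ for a polynomial form $\beta$ depending linearly on $v$. Fix a smooth function $\eta$ with compact support in $B(0,1)$ that equals $1$ on $B(0,3/4)$. Let $G_v$ be the time-one map of the divergence-free field $v'$ defined by $\iota_{v'}\mathrm{vol}=d(\eta\beta)$.
\end{proof}

\begin{lem}\label{Lem:str}
For any $1\le H<H'$, there are $R_*\ge2$ and $C$ such that the following holds. For every $A\in SL_d(\RR)$ with $\dil A\le H$, there is a volume preserving diffeomorphism $G^A$ supported in $B(0,R_*)$ such that $A\circ G^A$ is the identity on $B(0,2)$, $\dil(A\circ G^A)\le H'$, and $\|G^A-\mathrm{id}\|_{C^2}\le C$.
\end{lem}

\begin{proof}
Write the polar decomposition as $A=e^Ve^W$, where $V$ is skew-symmetric with $\|V\|\le\pi$, and $W$ is symmetric and traceless. The path $e^{tV}e^{tW}$, $0\le t\le1$, consists of matrices of dilatation at most $H$ and has speed bounded in terms of $H$. Hence, for large $l$, we can find matrices $A_0=A,A_1,\ldots,A_l=I$ on this path such that $A_{i+1}=A_ie^{X_i}$, where $\operatorname{tr}X_i=0$ and $\|X_i\|=O(1/l)$.

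Let $r_i=2^{l-i+1}$, and let $J_i(x)=r_iG_{X_i}(x/r_i)$ for $0\le i<l$. This map is supported in $B(0,r_i)$ and equals $e^{X_i}$ on $B(0,r_{i+1})$. Put $G^A=J_0\circ\cdots\circ J_{l-1}$ and $R_*=r_0$. Then $A\circ G^A=A_i\circ J_i$ near every $x$ with $r_{i+1}\le|x|<r_i$, and $A\circ G^A=A_l=I$ on $B(0,2)$. Thus $\dil(A\circ G^A)\le H(1+O(1/l))$, and it remains to fix a large $l$.
\end{proof}

\paragraph{5.2. Aligning labeled lattices.}
Fix $n\in\NN$ and $\lambda>0$. A \emph{labeling} is a function $a\colon\lambda\ZZ^d\to\{0,\ldots,n\}$.

\begin{defn}
Let $F$ be a homeomorphism of $\RR^d$, and let $P=\lambda\ZZ^d\cap F^{-1}(\lambda\ZZ^d)$. We say that $F$ \emph{aligns} a labeling $a$ with a labeling $b$ if $a$ vanishes outside $P$, $b$ vanishes outside $F(P)$, and $|a(p)-b(F(p))|\le1$ for all $p\in P$.
\end{defn}

Given an odd integer $q\ge3$, let $M=q^2$. For $0\le j,k\le n$, we define
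$$
z_k=\tfrac12\lambda(M^n-M^k)e_1,\qquad\Lambda^k_j=z_k+\lambda M^j\ZZ^d,\qquad a_k(p)=\max\{j\mid p\in\Lambda_j^k\}.
$$
Then $\Lambda^k_0=\lambda\ZZ^d$, and $a_k$ is the translate of the labeling $a_n$ by $z_k$. For $j>k$, the distance from $0$ to $\Lambda_j^k$ is $\frac12\lambda(M^j-M^k)$. Consequently,
\begin{equation}\label{Eq:origin}
0\in\Lambda_j^k\iff j\le k,\qquad\text{and}\qquad|p|\ge\lambda M^j/3\ \text{ for all }p\in\Lambda_j^k\setminus\{0\}.
\end{equation}
In particular, $a_k(0)=k$.

\begin{lem}\label{Lem:align}
Let $n\in\NN$, $K\le H<H'\le2K$, and $0<\delta'\le1/4$. For every sufficiently large odd $q$ and every $\lambda$ that is sufficiently large in terms of $q$, there is $\delta>0$ with the following property. If $(\sigma,F,\tau)$ is an $(H,\delta)$-matching and $k,l\in\{0,\ldots,n\}$ satisfy $|k-l|\le1$, then there is an $(H',\delta')$-matching $(\sigma,F',\tau)$ such that $F'$ aligns $a_k$ with $a_l$.
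\end{lem}

\begin{proof}
Write $\Lambda_j=\Lambda_j^k$ and $\Lambda_j'=\Lambda_j^l$. To align the labelings, it suffices to arrange that
\begin{equation}\label{Eq:incl}
F(\Lambda_j)\subseteq\Lambda'_{j-1}\qquad\text{and}\qquad F^{-1}(\Lambda_j')\subseteq\Lambda_{j-1}
\end{equation}
for $1\le j\le n$. We do this for $j=n,n-1,\ldots,1$, each time precomposing $F$ with two \emph{moves}. A move consists of rescaled copies of maps $G_v$, with constant fields $v$ of size $O(1/q)$, acting on disjoint balls. Here the implied constant depends only on $d$. Each move is $(1+O(1/q))$-bi-Lipschitz. So, for large $q$, all intermediate maps are $2L_0$-bi-Lipschitz and have dilatation at most $H'$. We keep the name $F$ for the current map.

Suppose that $F(0)=0$ and (\ref{Eq:incl}) holds for all indices greater than $j$. Let $\ell=\lambda M^j$ and $Z=\Lambda_j\cap F^{-1}(\Lambda_j')$. For $i>j$, both $\Lambda_i$ and $F^{-1}(\Lambda_i')$ lie in $Z$. Hence the properties achieved so far are preserved by any move fixing $Z\cup\{0\}$ pointwise.

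\smallskip
\emph{First move.} Let $p\in\Lambda_j$. If $\Lambda_j'$ has a point within distance $\ell/q$ of $F(p)$, call this point $p'$. Otherwise, let $p'$ be a point of $\Lambda'_{j-1}$ nearest to $F(p)$. In the latter case, $|p'-F(p)|\le\sqrt d\,\ell/q^2\le\ell/(2q)$, so $\dist(p',\Lambda_j')\ge\ell/(2q)$. In both cases, $|F^{-1}(p')-p|\le2L_0\ell/q$. We use the move that acts on each ball $B(p,\ell/4)$ by sending $p$ to $F^{-1}(p')$.

This move fixes $Z$. If $0\notin\Lambda_j$, then $0$ lies outside the balls by (\ref{Eq:origin}). If $p=0\in\Lambda_j$, then $l\ge k-1\ge j-1$, so $0\in\Lambda'_{j-1}$, and (\ref{Eq:origin}) gives $p'=0$. Thus $0$ is fixed as well. After the move, $F(\Lambda_j)\subseteq\Lambda'_{j-1}$, and each point of $F(\Lambda_j)$ either lies in $\Lambda_j'$ or is at distance at least $\ell/(2q)$ from it.

\smallskip
\emph{Second move.} By the last sentence, the balls $B\big(y,\ell/(4qL_0)\big)$ with $y\in F^{-1}(\Lambda_j')\setminus\Lambda_j$ do not meet $\Lambda_j$. They are disjoint, since their centers are $\ell/(2L_0)$-separated. For each such $y$, let $y'$ be a nearest point of $\Lambda_{j-1}$; then $|y-y'|\le\sqrt d\,\ell/q^2$. We use the move that sends $y'$ to $y$ in each ball.

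This move fixes $\Lambda_j\supseteq Z$. If $y\ne0$, then $|y|\ge\ell/(6L_0)$ by (\ref{Eq:origin}), so the ball around $y$ misses $0$. If $y=0$, then $k\ge l-1\ge j-1$, and hence $y'=0$. Thus $0$ is fixed again, and now (\ref{Eq:incl}) holds for $j$.

\smallskip
Let $F'$ be the result of all $2n$ moves, and fix $q$. The radii of all balls used are comparable to $\lambda$, with constants depending on $d$, $n$, and $q$. Hence $|D^2F'|\le C(\delta+1/\lambda)$, where $C=C(d,n,q)$. Fix $\lambda$ so that $C/\lambda\le\delta'/2$.

A move $G$ replaces the error $h$ with $h\circ G+\sigma\circ G-\sigma$, which increases its supremum by at most $\lambda M^n\delta$. The change vanishes outside the balls of the move and has integral zero over each of them. By Lemma \ref{Lem:tr}(c), both norms of the final error are at most $C'\delta$, where $C'=C'(d,n,q,\lambda)$. It remains to choose $\delta$ small enough.
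\end{proof}

\paragraph{5.3. Inserting patterns.}
Fix a chain $u_0,\ldots,u_n$ of amplitude $\e$, and numbers $R\ge1$ and $\lambda\ge10R$. For a labeling $a$ and a continuous function $\sigma\colon\RR^d\to[1/2,2]$, we define
\begin{equation}\label{Eq:T}
T_a\sigma(x)=\sigma(x)+\sum_{p\in\lambda\ZZ^d}\sigma(p)\Big(u_{a(p)}\big(\sigma(p)^{1/d}(x-p)/R\big)-1\Big).
\end{equation}
Thus we insert the pattern $u_{a(p)}$ at each point $p$, at a size adapted to the ambient density. The term indexed by $p$ vanishes outside $B(p,2R)$ and has integral zero. It is also Lipschitz as a function of the number $\sigma(p)$, uniformly in $x$. Therefore,
\begin{equation}\label{Eq:Tprop}
\|T_a\sigma-\sigma\|_\infty\le2\e,\qquad T_a\sigma\approx_{4R}\sigma,\qquad\|T_a\sigma-T_a\sigma'\|_\infty\le C_u\|\sigma-\sigma'\|_\infty,
\end{equation}
where $C_u\ge1$ depends only on the chain.

\begin{lem}\label{Lem:ins}
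Let $K\le H<H'\le2K$ and $0<\delta'\le1/4$. For every sufficiently large $R$, there are $\delta>0$ and $\lambda_*\ge10R$ with the following property. Let $\lambda\ge\lambda_*$, and let $(\sigma,F,\tau)$ be an $(H,\delta)$-matching such that $F$ aligns a labeling $a$ with a labeling $b$. Suppose that $T_a\sigma$ and $T_b\tau$ take values in $[1/2,2]$. Then there is $F'$ such that $(T_a\sigma,F',T_b\tau)$ is an $(H',\delta')$-matching.
\end{lem}

\begin{proof}
We first treat the case $R=1$. Let $R_*$ be given by Lemma \ref{Lem:str}, let $\lambda\ge10R_*$, and let $\delta$ be small. The constants in $O(\cdot)$ depend only on $d$, $H$, $H'$, and the chain. Let $P=\lambda\ZZ^d\cap F^{-1}(\lambda\ZZ^d)$. For $p\in P$, put
$$
B_p=B(p,2R_*),\qquad\kappa_p=\Big(\frac{\sigma(p)}{\tau(F(p))}\Big)^{1/d},\qquad A_p=\frac{DF(p)}{(\det DF(p))^{1/d}} .
$$
We modify $F$ inside the disjoint balls $B_p$ in three steps.

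\smallskip
\emph{Step 1: linearizing.} By ({\bf M}$_2$) and ({\bf M}$_3$), the affine map $x\mapsto F(p)+\kappa_pA_p(x-p)$ is $O(\delta)$-close to $F$ in $C^2(B_p)$. Using a fixed cut-off function, we obtain a map $F_1$ that equals this affine map on $B(p,R_*)$, equals $F$ outside a compact subset of each $B_p$, and is $O(\delta)$-close to $F$ in $C^2$. For small $\delta$, the map $F_1$ is a diffeomorphism and $\dil F_1\le H'$.

\smallskip
\emph{Step 2: straightening.} Define $F_2$ by replacing $F_1$ on $B(p,R_*)$ with
$$
x\mapsto F(p)+\kappa_pA_pG^{A_p}(x-p).
$$
Then $\dil F_2\le H'$, and $F_2(x)=F(p)+\kappa_p(x-p)$ on $B(p,2)$. On $B_p$, we have
$$
\det DF_2=\kappa_p^d+O(\delta),\qquad\sigma=\sigma(p)+O(\delta),\qquad\tau\circ F_2=\tau(F(p))+O(\delta).
$$
Hence $\|F_2^*\tau-\sigma\|_\infty=O(\delta)$.

\smallskip
\emph{Step 3: changing the patterns.} Let
$$
\chi_p(x)=\sigma(p)^{1/d}(x-p),\qquad\chi_p'(x)=\tau(F(p))^{1/d}(x-F(p)),\qquad U_p=\chi_p^{-1}(B(0,1)).
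$$
Then $U_p\subseteq B(p,2)$ and $\chi_p'\circ F_2=\chi_p$ on $U_p$. Since $|a(p)-b(F(p))|\le1$, there is a map $\Theta_p$, equal to the identity or to some $\Phi_j^{\pm1}$, such that $\Theta_p^*u_{b(F(p))}=u_{a(p)}$. Let $F'=F_2\circ\chi_p^{-1}\circ\Theta_p\circ\chi_p$ on each $U_p$, and let $F'=F_2$ elsewhere. As $F_2$ is a homothety on $U_p$, the dilatation of $F'$ there is at most $K\le H'$. Also, $F'(p)=F(p)$ for all $p\in P$, and in particular $F'(0)=0$.

\smallskip
Consider the new error $h'=(F')^*T_b\tau-T_a\sigma$. Because $F$ aligns $a$ with $b$ and $u_0=1$, we have $T_a\sigma=\sigma$ outside the sets $U_p$, and $T_b\tau=\tau$ outside the sets $F'(U_p)=F_2(U_p)$. So $h'=F_2^*\tau-\sigma=O(\delta)$ outside the sets $U_p$. Further,
$$
T_a\sigma=\chi_p^*u_{a(p)}+O(\delta)\ \text{ on }U_p,\qquad T_b\tau=(\chi_p')^*u_{b(F(p))}+O(\delta)\ \text{ on }F'(U_p).
$$
Since $\chi_p'\circ F'=\Theta_p\circ\chi_p$ on $U_p$, we get $h'=O(\delta)$ there as well.

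The function $h'$ agrees with the original error $h$ outside the balls $B_p$. The two have the same integral over each $B_p$, because $F'(B_p)=F(B_p)$ and the inserted terms have integral zero. Lemma \ref{Lem:tr}(c) now gives $\|h'\|_*=O(\delta)$. Finally, $|D^2F'|$, $|\nabla T_a\sigma|$, and $|\nabla T_b\tau|$ are $O(1)$.

For general $R$, we apply the above to $\big(\sigma(Rx),F(Rx)/R,\tau(Rx)\big)$, which is an $(H,R\delta)$-matching, with $\lambda_*=10R_*R$. After scaling back, the quantities in ({\bf M}$_2$) are $O(1/R)$ and those in ({\bf M}$_3$) are $O(R^2\delta)$. Both are at most $\delta'$ if we choose first $R$ large and then $\delta$ small.
\end{proof}

\section{Proofs of the main results}\label{Sec:PM}

\paragraph{6.1. Choosing the parameters.}
Let $H_n=K(1+2^{-n})$ for $n\ge0$, let $H_n'=(H_n+H_{n-1})/2$ for $n\ge1$, and put $\delta_0=1/4$ and $R_0=1$. For $n=1,2,\ldots$, we make the following choices, in this order.
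\begin{enumerate}
\item[(i)] Take a chain $u_0^n,\ldots,u_n^n$ of amplitude
$$
\e_n=\frac{2^{-n(d+2)-1}}{C_1\cdots C_{n-1}} .
$$
Let $C_n$ be its constant $C_u$ from (\ref{Eq:Tprop}), and let $\theta_n$ be given by Lemma \ref{Lem:discr}.
\item[(ii)] Choose $R_n$ large enough for Lemma \ref{Lem:ins} with $(H,H',\delta')=(H_n',H_{n-1},\delta_{n-1})$, and so that
\begin{equation}\label{Eq:Rn}
R_n\ge8nR_{n-1},\qquad\theta_nR_n\ge n+4(R_1+\cdots+R_{n-1}).
\end{equation}
Let $\delta_n'\le1/4$ and $\lambda_*$ be the resulting constants.
\item[(iii)] Choose distinct odd primes $q_n$ and $\lambda_n\ge\max\{\lambda_*,10nR_n\}$, not used at earlier stages, that are large enough for Lemma \ref{Lem:align} with $(H,H',\delta')=(H_n,H_n',\delta_n')$. Let $\delta_n\le1/4$ be the resulting constant.
\end{enumerate}

For $0\le k\le n$, let $T_n^k$ be the operator (\ref{Eq:T}) built from the $n$th chain, the numbers $R_n$, $\lambda_n$, and the labeling $a_k$ with $q=q_n$. It commutes with translations by $\pi_n\ZZ^d$, where $\pi_n=\lambda_nq_n^{2n}$. It is also conjugate to $T_n^n$ by an integer translation. The numbers $\pi_n$ are pairwise coprime.

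For $r\in\Pi$ and $m\le n$, define
$$
\rho_r^{m,n}=T_m^{r(m)}T_{m+1}^{r(m+1)}\cdots T_n^{r(n)}(1),
$$
and let $\rho_r^{m,m-1}=1$. Since $\sum_n2\e_n\le1/2$, these smooth functions are well defined and take values in $[1/2,3/2]$. By (\ref{Eq:Tprop}) and (i),
\begin{equation}\label{Eq:cauchy}
\|\rho_r^{m,n}-\rho_r^{m,n-1}\|_\infty\le C_m\cdots C_{n-1}\e_n\le2^{-n(d+2)-1}.
\end{equation}
Hence $\rho_r^{m,n}$ converges uniformly, as $n\to\infty$, to a density $\rho_r^m$. We write $\rho_r=\rho_r^1$. The map $r\mapsto\rho_r$ is continuous with respect to the supremum norm.

\paragraph{6.2. The nets.}
Let $o\in\Pi$ be the sequence $o(n)=n$. The functions $\rho_o^{1,n}$ are periodic and have mean $1$. By (\ref{Eq:cauchy}), Lemma \ref{Lem:round} applies to $f_n=2(\rho_o^{1,n}-\rho_o^{1,n-1})$. We obtain $y\in\{1,2,3\}^{\ZZ^d}$ and $D_0>0$ such that
$$
Y=Y(y)\ \text{ is regular Toeplitz}\qquad\text{and}\qquad\|\tilde y-2\rho_o\|_*\le D_0 .
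$$
Let $\Sigma$ be the closure of the set of translates of $y$ in $\{1,2,3\}^{\ZZ^d}$.

Let $r\in\Pi$. By the Chinese remainder theorem, a single integer translation conjugates $T_m^m$ to $T_m^{r(m)}$ for all $m\le n$. So $\rho_r^{1,n}$ is an integer translate of $\rho_o^{1,n}$, and therefore $\rho_r$ is a uniform limit of integer translates of $\rho_o$. Taking a limit point of the corresponding translates of $y$, we see that the closed set
$$
\{(r,y')\in\Pi\times\Sigma\mid\|\tilde y'-2\rho_r\|_*\le D_0\}
$$
has a non-empty section over every $r$. Fix an enumeration of $\ZZ^d$, and let $y_r$ be the lexicographically least element of this compact section. Then
$$
r\mapsto Y_r=Y(y_r)
$$
is a Borel map from $\Pi$ to $\Hull(Y)$. By (\ref{Eq:Yy}) and Lemma \ref{Lem:tr}(b), the nets $Z_r=\frac13Y_r$ satisfy
\begin{equation}\label{Eq:Zr}
\#_{Z_r}\approx_D2\rho_r,\qquad\text{where } D=D_0+d .
\end{equation}

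\paragraph{6.3. The reduction.}
The next two propositions show that $r\mapsto Y_r$ reduces $\EK$ to $\sim$.

\begin{prop}\label{Prop:eq}
If $r\,\EK\,s$, then $Y_r\sim Y_s$.
\end{prop}

\begin{proof}
We can pass from $r$ to $s$ in finitely many steps, each changing every coordinate by at most $1$. So it suffices to consider the case when $|r(n)-s(n)|\le1$ for all $n$.

Fix $n$. The triple $(1,\mathrm{id},1)$ is an $(H_n,\delta_n)$-matching. For $m\le n$, Lemmas \ref{Lem:align} and \ref{Lem:ins} turn an $(H_m,\delta_m)$-matching between $\rho_r^{m+1,n}$ and $\rho_s^{m+1,n}$ into an $(H_{m-1},\delta_{m-1})$-matching between $\rho_r^{m,n}$ and $\rho_s^{m,n}$. Applying this for $m=n,\ldots,1$, we obtain an $L_0$-bi-Lipschitz diffeomorphism $F_n$ such that
$$
F_n(0)=0\qquad\text{and}\qquad\|F_n^*\rho_s^{1,n}-\rho_r^{1,n}\|_*\le1/4 .
$$

Along a subsequence, the maps $F_n^{\pm1}$ converge locally uniformly to $F^{\pm1}$, where $F$ is a bi-Lipschitz homeomorphism. For every compactly supported Lipschitz function $\varphi$, we have
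$$
\int\varphi\,F_n^*\rho_s^{1,n}=\int(\varphi\circ F_n^{-1})\,\rho_s^{1,n}\longrightarrow\int\varphi\,F^*\rho_s
$$
along this subsequence. Hence $\|F^*\rho_s-\rho_r\|_*\le1/4$. Lemma \ref{Lem:tr}(b) and (\ref{Eq:Zr}) give
$$
\#_{Z_r}\approx2\rho_r\approx2F^*\rho_s\approx\#_{F^{-1}(Z_s)} .
$$
By Lemma \ref{Lem:tr}(a), $Z_r\sim F^{-1}(Z_s)\sim Z_s$.
\end{proof}

\begin{prop}\label{Prop:neq}
If $Y_r\sim Y_s$, then $r\,\EK\,s$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{Eq:centre}
\rho_r^n(x)=u^n_{r(n)}(x/R_n)\qquad\text{for all } x\in B(0,4nR_n).
\end{equation}
Suppose that $n\le l$ and $\rho_r^{n+1,l}=1$ on $B(0,R_{n+1}/2)$; this is trivially true for $n=l$. By (\ref{Eq:Rn}), this ball contains $B(0,4nR_n)$. Since $\lambda_n\ge10nR_n$, only the point $p=0$ contributes to (\ref{Eq:T}) on the smaller ball, and its label is $r(n)$. Hence $\rho_r^{n,l}(x)=u_{r(n)}^n(x/R_n)$ there. In particular, $\rho_r^{n,l}=1$ on $B(0,R_n/2)$. Downward induction on $n$, followed by letting $l\to\infty$, proves (\ref{Eq:centre}).

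Since $\rho_r^m=T_m^{r(m)}\rho_r^{m+1}$ for all $m$, it follows from (\ref{Eq:Tprop}), (\ref{Eq:Zr}), and (\ref{Eq:Rn}) that
\begin{equation}\label{Eq:close}
\tfrac12\#_{Z_r}\approx_{\theta_nR_n}\rho_r^n\qquad\text{for all } n\ge D .
\end{equation}
The same statements hold for $s$.

Now let $g\colon Z_r\to Z_s$ be an $L$-bi-Lipschitz bijection, where $L\in\NN$, and fix $x_0\in Z_r$. For all sufficiently large $n$, we have $n\ge\max\{L,D\}$ and $|x_0|,|g(x_0)|\le R_n$. By (\ref{Eq:centre}) and (\ref{Eq:close}), Lemma \ref{Lem:discr} applies to the nets $Z_r/R_n$ and $Z_s/R_n$, with the densities $\rho_r^n(R_nx)$ and $\rho_s^n(R_nx)$ and with $a=1/(2R_n^d)$. It yields $r(n)-s(n)\le KL^{2d}$. Applying the same argument to $g^{-1}$, we conclude that $|r(n)-s(n)|\le KL^{2d}$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:main} and \ref{Thm:hull} and Corollary \ref{Cor:main}]
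By Proposition \ref{Prop:Ks}, the union of $\sim$ with the diagonal is a $K_\sigma$ equivalence relation on the compact space $\mathcal F(\RR^d)$. By Theorem \ref{Thm:RKL}, it is Borel reducible to $\EK$, and hence so are its restrictions to $\Net(\RR^d)$ and to $\Hull(Y)$. Conversely, Propositions \ref{Prop:eq} and \ref{Prop:neq} show that $r\mapsto Y_r$ is a Borel reduction of $\EK$ to the restriction of $\sim$ to $\Hull(Y)\subseteq\Net(\RR^d)$. This proves both theorems. The corollary follows from the second part of Theorem \ref{Thm:RKL}.
\end{proof}

\end{document}
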